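\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textnormal{(\alph*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ev}[1]{\langle #1 \rangle}

\title{An Explicit Contraction of the Space of Pure States}
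\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the pure state space of every nonelementary, simple, separable $C^*$-algebra is contractible in the weak* topology. This implies the theorem of Spiegel and Pflaum that the space is weakly contractible when the algebra also has real rank zero. Glimm's lemma is used to choose one orthonormal sequence in one irreducible representation. The contraction is then given by a formula, as the vector state of a weighted sum of this sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spiegel and Pflaum proved that if $\fA$ is a nonelementary, simple, separable $C^*$-algebra of real rank zero, then its pure state space $\sP(\fA)$ is weakly contractible in the weak* topology \cite[Cor.~5.6]{SpiegelPflaum}. Path-connectedness was already known from work of Eilers \cite{Eilers}, and simple connectedness had been established for UHF algebras by Beaudry, Hermele, Moreno, Pflaum, Qi, and Spiegel \cite{Beaudry}.

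The purpose of this paper is to give a simpler proof of the Spiegel--Pflaum theorem. The proof yields more: $\sP(\fA)$ is \textit{contractible} for every nonelementary, simple, separable $C^*$-algebra $\fA$, unital or not, and of any real rank. It uses none of the three papers just mentioned.

The idea is already visible in the construction of a single path. Fix an irreducible representation of $\fA$. Any pure state $\psi$, whether or not it is a vector state of this representation, is a limit of the states $\omega_1, \omega_2, \ldots$ of orthonormal vectors $\Omega_1, \Omega_2, \ldots$. These vectors can be chosen so that the off-diagonal matrix elements $\ev{\Omega_i, A\Omega_j}$ vanish for more and more elements $A$ of a dense sequence as the indices grow. On such elements, the pure state of a unit vector $\sum_j c_j \Omega_j$ agrees with the mixture $\sum_j \abs{c_j}^2 \omega_j$. Rotating $\Omega_1$ into $\Omega_2$, then $\Omega_2$ into $\Omega_3$, and so on, therefore gives a path of pure states converging to $\psi$.

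To treat all $\psi$ at once, we choose the vectors so that the sequence $(\omega_j)$ accumulates at every pure state. We let the coefficient $c_j$ depend on $\psi$ only through the distance from $\psi$ to $\omega_j$. Near one end of the homotopy, $c_j$ vanishes unless $j$ is large and $\omega_j$ is close to $\psi$, so the resulting state is close to $\psi$. At the other end, $c_j = 2^{-j}$ regardless of $\psi$.

The proof in \cite{SpiegelPflaum} moves a family of states by continuous families of unitaries in the algebra. It constructs these with two selection theorems of Michael, one of which requires the verification of an equi-$LC^n$ condition, and then iterates the construction along an excising sequence of projections. Our homotopy is allowed to leave the unitary equivalence class of $\psi$ immediately, and this freedom makes all of those steps unnecessary.

In Section \ref{sec:glimm} we list the textbook facts we use and prove the case of Glimm's lemma that we need. In Section \ref{sec:sequence} we choose the vectors $\Omega_j$, and in Section \ref{sec:contraction} we write down the contraction and obtain the main result, Corollary \ref{cor:main}. Section \ref{sec:comparison} contains some brief comparisons.

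The ingredients are classical. Choosing vectors successively so as to remove cross terms is the device by which the usual proof of Glimm's lemma passes from pure states to their convex combinations; see \cite{Glimm}, \cite[\S 11.2]{Dixmier}, and \cite[Lem.~1.4.11]{BrownOzawa}. Replacing a point by a continuously weighted average of nearby sample points is familiar from Dugundji's extension theorem \cite{Dugundji}. Our contribution is to combine the two. A related phenomenon occurs for the Poulsen simplex, whose dense set of extreme points was shown by Lindenstrauss, Olsen, and Sternfeld to be homeomorphic to $\ell^2$ \cite{LOS}.

\subsection*{Notation and Conventions}

We write $I = [0,1]$ and $\bbN = \{1,2,\ldots\}$. The bounded and the compact operators on a complex Hilbert space $\cH$ are denoted by $\cB(\cH)$ and $\cK(\cH)$, and $\1$ is the identity operator. A $C^*$-algebra is \textit{elementary} if it is isomorphic to some $\cK(\cH)$. Our $C^*$-algebras are nonzero but need not be unital. Sets of linear functionals always carry the weak* topology. Inner products are conjugate-linear in the first variable. For $\fA \subset \cB(\cH)$ and a nonzero vector $\Psi \in \cH$, we put
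\[
\omega_\Psi(A) = \frac{\ev{\Psi, A\Psi}}{\norm{\Psi}^2}, \qquad A \in \fA.
\]
The map $\Psi \mapsto \omega_\Psi$ is continuous on $\cH \setminus \{0\}$.

\section{Glimm's Lemma}
\label{sec:glimm}

Let $\sQ(\fA)$ be the set of positive linear functionals of norm at most one on a $C^*$-algebra $\fA$. This set is compact and convex, and its nonzero extreme points are the pure states. If $\fA \subset \cB(\cH)$ acts irreducibly, then every $\omega_\Psi$ is pure. For these facts, see \cite[\S 2.5]{Dixmier} or \cite[\S 5.1]{Murphy}. We also use Milman's theorem \cite[Thm.~3.25]{Rudin}: if a subset $W$ of a Hausdorff locally convex space has compact closed convex hull, then the extreme points of that hull lie in the closure of $W$.

The following is a special case of Glimm's lemma. We include the standard convexity argument (cf.\ \cite[3.4.1 and 11.2.1]{Dixmier}).

\begin{lem}\label{lem:glimm}
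Let $\fA \subset \cB(\cH)$ be a $C^*$-algebra that acts irreducibly and satisfies $\fA \cap \cK(\cH) = \{0\}$. For every finite-dimensional subspace $\cF \subset \cH$, the set
\[
W = \{\omega_\Psi : \Psi \in \cF^\perp,\ \norm{\Psi} = 1\}
\]
is dense in $\sP(\fA)$.
\end{lem}

\begin{proof}
Since $\fA$ contains a noncompact operator, $\cH$ is infinite-dimensional and $W$ is nonempty. If $T \in \fA + \bbC\1$ is compact, then $T\fA \subset \fA \cap \cK(\cH) = \{0\}$, and so $T = 0$ because $\fA\cH$ spans a dense subspace. Hence the quotient map $q:\cB(\cH) \to \cB(\cH)/\cK(\cH)$ is injective, and therefore isometric, on the $C^*$-algebra $\fA + \bbC\1$.

Let $A \in \fA$ be self-adjoint, let $T = A + \norm{A}\1 \geq 0$, and let $P$ be the projection onto $\cF^\perp$. Let $\psi \in \sP(\fA)$ and extend it to a state of $\fA + \bbC\1$. Since $T - PTP$ has finite rank,
\[
\psi(A) + \norm{A} \leq \norm{T} = \norm{q(T)} \leq \norm{PTP} = \sup_{\omega \in W} \omega(A) + \norm{A}.
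\]
Thus $\psi(A) \leq \sup_{\omega \in W}\omega(A)$ for all self-adjoint $A$. By the Hahn--Banach separation theorem, $\psi$ belongs to the closed convex hull of $W$, which is a compact subset of $\sQ(\fA)$. Being extreme in $\sQ(\fA)$, the state $\psi$ is extreme in this hull. By Milman's theorem it lies in the closure of $W$.
\end{proof}

\section{An Orthonormal Sequence and Its Superpositions}
\label{sec:sequence}

In this section $\fA \subset \cB(\cH)$ is a separable $C^*$-algebra satisfying the hypotheses of Lemma \ref{lem:glimm}. Fix a dense sequence $(A_k)_{k \in \bbN}$ in the self-adjoint part of the closed unit ball of $\fA$, and define a metric on $\sQ(\fA)$ by
\[
d(\varphi, \psi) = \sup_{k \in \bbN} \frac{\abs{\varphi(A_k) - \psi(A_k)}}{k}.
\]
The $k$th term is at most $2/k$, so convergence for $d$ means convergence at each $A_k$. Since $\sQ(\fA)$ is bounded and the $A_k$ span a dense subspace of $\fA$, the metric $d$ induces the weak* topology. In particular, $\sP(\fA)$ is a subset of a compact metric space and is therefore separable.

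\begin{lem}\label{lem:sequence}
There is an orthonormal sequence $(\Omega_j)_{j \in \bbN}$ in $\cH$, with vector states $\omega_j = \omega_{\Omega_j}$, such that
\begin{enumerate}
\item\label{ite:cross} $\ev{\Omega_i, A_k\Omega_j} = 0$ whenever $i \neq j$ and $k \leq \max(i,j)$,
\item\label{ite:dense} the set $\{\omega_j : j \geq N\}$ is dense in $\sP(\fA)$ for every $N \in \bbN$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\varphi_j)_{j \in \bbN}$ list a countable dense subset of $\sP(\fA)$, with each element repeated infinitely often. Once $\Omega_i$ has been chosen for all $i < j$, apply Lemma \ref{lem:glimm} to
\[
\cF = \operatorname{span}\{\Omega_i,\, A_k\Omega_i : i < j,\ k \leq j\}
\]
to find a unit vector $\Omega_j \in \cF^\perp$ with $d(\omega_j, \varphi_j) < 1/j$. The resulting sequence is orthonormal. Property \ref{ite:cross} holds because the $A_k$ are self-adjoint. Property \ref{ite:dense} holds because each $\varphi_i$ is the limit of a subsequence of $(\omega_j)$.
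\end{proof}

Fix such a sequence, and define continuous functions $r_j:\sQ(\fA) \to (0,\infty)$ by
\[
r_j(\psi) = d(\omega_j, \psi) + \frac{1}{j}.
\]
The next lemma is the only estimate needed for the contraction.

\begin{lem}\label{lem:estimate}
Let $\psi \in \sQ(\fA)$ and $r > 0$. If $\Psi = \sum_j c_j\Omega_j$ is a nonzero vector such that $r_j(\psi) < r$ whenever $c_j \neq 0$, then $d(\omega_\Psi, \psi) \leq 2r$.
\end{lem}

\begin{proof}
We may assume $\sum_j \abs{c_j}^2 = 1$. If $k > 1/r$, then the $k$th term in the definition of $d(\omega_\Psi,\psi)$ is at most $2/k < 2r$. If $k \leq 1/r$, then every $j$ with $c_j \neq 0$ satisfies $j > 1/r \geq k$. Applying Lemma \ref{lem:sequence}\ref{ite:cross} to the partial sums of $\Psi$ and taking the limit gives $\omega_\Psi(A_k) = \sum_j \abs{c_j}^2\omega_j(A_k)$. Consequently,
\[
\frac{\abs{\omega_\Psi(A_k) - \psi(A_k)}}{k} \leq \sum_j \abs{c_j}^2\, d(\omega_j, \psi) \leq r. \qedhere
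\]
\end{proof}

\section{Contracting the Space of Pure States}
\label{sec:contraction}

It remains to choose the coefficients $c_j$ as continuous functions of the state and of time.

\begin{thm}\label{thm:contraction}
Let $\fA \subset \cB(\cH)$ be a separable $C^*$-algebra that acts irreducibly and satisfies $\fA \cap \cK(\cH) = \{0\}$. Then $\sP(\fA)$ is contractible.
\end{thm}

\begin{proof}
With the notation of Section \ref{sec:sequence}, define for $(\psi,t) \in \sP(\fA) \times I$
\begin{equation}\label{eq:Psi}
\Psi(\psi, t) = \sum_{j=1}^\infty 2^{-j}\max\bigl\{0,\ t - (1-t)\,r_j(\psi)\bigr\}\,\Omega_j.
\end{equation}
The $j$th summand is continuous and has norm at most $2^{-j}$, so $\Psi$ is a norm-continuous map into $\cH$. Lemma \ref{lem:sequence}\ref{ite:dense} gives $\inf_j r_j(\psi) = 0$. Hence for $t > 0$ some coefficient in \eqref{eq:Psi} is positive, and $\Psi(\psi,t) \neq 0$. Since $\fA$ acts irreducibly, we may define $H:\sP(\fA) \times I \to \sP(\fA)$ by
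\begin{equation}\label{eq:H}
H(\psi,t) = \begin{cases} \psi & \text{for } t = 0, \\ \omega_{\Psi(\psi,t)} & \text{for } t > 0. \end{cases}
\end{equation}
This map is continuous wherever $t > 0$.

For $0 < t < 1$, the $j$th coefficient in \eqref{eq:Psi} is nonzero only if $r_j(\psi) < t/(1-t)$. Lemma \ref{lem:estimate} therefore yields, for every $\psi_0 \in \sP(\fA)$,
\[
d(H(\psi,t), \psi_0) \leq \frac{2t}{1-t} + d(\psi, \psi_0).
\]
This inequality also holds for $t = 0$, and it shows that $H$ is continuous at $(\psi_0, 0)$.

Finally, $\Psi(\psi,1) = \sum_j 2^{-j}\Omega_j$ does not depend on $\psi$. Thus $H$ is a homotopy from the identity of $\sP(\fA)$ to a constant map.
\end{proof}

\begin{cor}\label{cor:main}
The pure state space of any nonelementary, simple, separable $C^*$-algebra $\fA$ is contractible in the weak* topology. In particular, it is path-connected and $\pi_n(\sP(\fA), \omega)$ is trivial for all $n \in \bbN$ and $\omega \in \sP(\fA)$.
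\end{cor}

\begin{proof}
Take a nonzero irreducible representation of $\fA$. It is faithful by simplicity, so we may regard $\fA$ as an irreducible subalgebra of $\cB(\cH)$. An irreducible $C^*$-algebra containing one nonzero compact operator contains all of $\cK(\cH)$ \cite[Thm.~2.4.9]{Murphy}. In that case simplicity would force $\fA = \cK(\cH)$, which is excluded. Hence $\fA \cap \cK(\cH) = \{0\}$ and Theorem \ref{thm:contraction} applies.
\end{proof}

This completes the proof of the main result. The nulhomotopies in \cite{SpiegelPflaum} fix a prescribed base point, and we add that a contraction can be made to do the same.

\begin{prop}\label{prop:based}
If $\fA$ is as in Theorem \ref{thm:contraction} and $\omega \in \sP(\fA)$, then $\{\omega\}$ is a strong deformation retract of $\sP(\fA)$.
\end{prop}

\begin{proof}
Let $\sC$ be the closure of $\sP(\fA)$ in $\sQ(\fA)$. Given $\varphi, \psi \in \sC$ and $s \in I$, use Lemma \ref{lem:sequence}\ref{ite:dense} to choose indices $n \leq i_n < j_n$ with $\omega_{i_n} \to \varphi$ and $\omega_{j_n} \to \psi$. By Lemma \ref{lem:sequence}\ref{ite:cross}, the pure states of the unit vectors $\sqrt{1-s}\,\Omega_{i_n} + \sqrt{s}\,\Omega_{j_n}$ converge to $(1-s)\varphi + s\psi$. Thus $\sC$ is convex.

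We have $\inf_j r_j(\psi) = 0$ for all $\psi \in \sC$. By the proof of Theorem \ref{thm:contraction}, the formulas \eqref{eq:Psi} and \eqref{eq:H} therefore define a continuous map $H:\sC \times I \to \sC$ whose values are pure states for $t > 0$. For $(\psi,s) \in \sP(\fA) \times I$, put
\[
G(\psi,s) = H\bigl((1-s)\psi + s\omega,\ s(1-s)\,d(\psi,\omega)\bigr).
\]
The second argument lies in $I$ because $d \leq 2$. It vanishes only if $s \in \{0,1\}$ or $\psi = \omega$, and then the first argument is pure. So $G$ is a continuous map into $\sP(\fA)$, and it satisfies $G(\psi,0) = \psi$ and $G(\psi,1) = G(\omega,s) = \omega$.
\end{proof}

\section{Comparison with the Elementary and Real Rank Zero Cases}
\label{sec:comparison}

For $\fA = \cK(\cH)$ with $\cH$ infinite-dimensional, $\sP(\fA)$ is a $K(\bbZ,2)$ \cite[Prop.~5.7]{SpiegelPflaum}, so Corollary \ref{cor:main} does not extend to elementary algebras. The step that fails is Lemma \ref{lem:glimm}. Indeed, the projection onto a unit vector $\Omega$ then belongs to $\fA$. It has expectation one in $\omega_\Omega$ and expectation zero in the state of every unit vector orthogonal to $\Omega$.

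For algebras of real rank zero, such as the infinite-dimensional UHF algebras and the irrational rotation algebras, Corollary \ref{cor:main} improves weak contractibility to contractibility. It also covers infinite-dimensional, unital, simple, separable algebras without nontrivial projections, such as the Jiang--Su algebra \cite{JiangSu}. On the other hand, the method of \cite[Thm.~5.5]{SpiegelPflaum} gives the additional information that, for $t < 1$, the nulhomotopy of a compact finite-dimensional family is implemented by a norm-continuous family of unitaries. We make no such assertion about our contraction.

\end{document}
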